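\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}

\begin{document}
\title{Universality of extremal quasiconvex quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The quasiconvex quadratic forms on $N\times n$ matrices that are extremal in the sense of Milton fill out certain faces of the cone of all quasiconvex quadratic forms. For $3\times3$ matrices these faces are known to be rays. We determine which faces occur in general: up to linear isomorphism, they are exactly the closed pointed semialgebraic convex cones. In space dimension $n=3$, with any number $N$ of components, they are exactly the pointed cones defined by a linear matrix inequality whose coefficients are ternary forms. These include all pointed spectrahedral cones and the cones of nonnegative ternary forms of every degree. We also prove that every closed pointed semialgebraic convex cone is a face of a cone of positive maps between complex matrix algebras, and of a cone of nonnegative quartic forms. Finally, recognizing extremals is complete for the existential theory of the reals.
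\end{abstract}

\section{Introduction}

A quadratic energy $f(\nabla u)$ of a field $u\colon\R^n\to\R^N$ is stable against fine oscillations when $f$ is quasiconvex. By Van Hove's theorem (see \cite{Dac}) this amounts to the Legendre--Hadamard condition
$$f(x\otimes y)=x^TT(y)x\geq0\qquad\text{for all }x\in\R^N,\ y\in\R^n,$$
where $T(y)$ is the acoustic tensor. Such forms are the translations used to bound the effective properties of composites \cite{Mil90,MilBook}. In that application $n$ is the dimension of space, while $N$ grows with the number of fields that are treated together.

Two forms agree on rank-one matrices exactly when they differ by a null Lagrangian. We therefore identify $f$ with the biquadratic form $f(x,y)=f(x\otimes y)$, and write $\cC_{N,n}$ for the cone of nonnegative biquadratic forms. The polyconvex forms are the sums of squares of bilinear forms. Milton \cite{Mil90} observed that the best translation bounds come from the following class.

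\begin{Definition}
A nonzero form $f\in\cC_{N,n}$ is an extremal if there is no nonzero bilinear form $\ell$ with $f\geq\ell^2$. A face of $\cC_{N,n}$ is an extremal face if all its nonzero elements are extremals.
\end{Definition}

Recall that a face is a convex subcone that contains both summands of any decomposition of one of its elements in $\cC_{N,n}$. It is exposed if it is the zero set of a linear functional that is nonnegative on $\cC_{N,n}$. The smallest face containing $f$ consists of the forms $g$ with $0\leq\epsilon g\leq f$ for some $\epsilon>0$. Hence the set of extremals is the disjoint union of the relative interiors of the nonzero extremal faces.

By Terpstra's theorem \cite{Ter} there are no extremals when $n\leq2$ or $N\leq2$. For $N=n=3$ an explicit one was found by Choi and Lam \cite{CL}, and later independently in \cite{HM15}. Harutyunyan and Milton \cite{HM} proved that a $3\times3$ quasiconvex form is an extremal if $\det T(y)$ is an extremal polynomial other than a square. They named the characterization of the extremals of all sizes as their final goal, and asked whether every extremal spans an extreme ray.

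Harutyunyan and Hovsepyan \cite{HH} showed that the same condition on the determinant gives an extreme ray. They also noted that for $4\times4$ matrices an extremal need not span one. Blekherman, Rai\c{t}\u{a}, Shankar and Sinn \cite{BRSS} related extremals to faces without squares and proved that every nonzero extremal face of $\cC_{3,3}$ is a ray. Using examples of Buckley and \v{S}ivic \cite{BS}, they also showed that the determinant condition is not necessary. Symmetry classes of $3\times3$ elasticity tensors have recently been treated in \cite{HA}. There is a parallel problem for positive maps between complex matrix algebras, which goes back to St\o rmer \cite{Sto}; see \cite{Kye,HHMS} for their faces and extreme rays.

In this work we determine the possible shapes of extremal faces, both when $N$ and $n$ are arbitrary and when $n=3$. In each case the obvious necessary conditions turn out to be sufficient. A classification of all extremals would thus contain a classification of all compact convex semialgebraic sets. Already in three space dimensions it would contain a classification of the extremal ternary polynomials of every degree. These are universality theorems in the spirit of Mn\"ev \cite{Mn}.

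Several of the tools are standard. Determining a nonnegative form from its double zeros is the usual way of proving extremality \cite{CL,HHMS,HA}, and the role of zeros that span the matrix space was pointed out in \cite{LKCH}. Lowering degrees by Schur complements is familiar from realization theory \cite{HMV}. The forms of Section~\ref{sec:gen} are nonnegative by Bessel's inequality, as are the maps of Breuer and Hall \cite{Br,Ha}. The main task here is to construct a set of zeros that is shared by a prescribed linear family of forms and by no other nonnegative form.

\section{Extremal faces and semialgebraic cones: The main results}

Two convex cones are called isomorphic if a linear bijection between their spans carries one onto the other. A cone is pointed if it contains no line.

\begin{Definition}
The class $\cK_n$ consists of the pointed cones isomorphic to a cone
\begin{equation}\label{Kn}
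K=\Big\{c\in\R^\nu:\ \sum_{\alpha=1}^\nu c_\alpha P_\alpha(y)\succeq0\ \text{ for all }y\in\R^n\Big\},
\end{equation}
where the $P_\alpha$ are real symmetric matrices of a common size, whose entries are forms of a common even degree.
\end{Definition}

\textbf{Example 1.} The class $\cK_1$ consists of the pointed spectrahedral cones, and $\cK_n\subset\cK_{n+1}$.

\textbf{Example 2.} The cone of nonnegative forms of degree $2m$ in $n$ variables belongs to $\cK_n$. Its extreme rays are spanned by the extremal polynomials.

\textbf{Example 3.} A face of $\cC_{N,n}$ is the intersection of $\cC_{N,n}$ with its span. So it belongs to $\cK_n$, and in particular it is closed, pointed and semialgebraic.

\medskip
The first two theorems say that Example 3 gives the only restriction on an extremal face.

\begin{Theorem}\label{th:all}
A convex cone $K$ is isomorphic to an extremal face of some $\cC_{N,n}$ if and only if it is closed, pointed and semialgebraic. The face can be chosen exposed. If $K\in\cK_d$, then one can take any $n\geq d+18$.
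\end{Theorem}

\begin{Theorem}\label{th:three}
A convex cone $K$ is isomorphic to an extremal face of $\cC_{N,3}$ for some $N$ if and only if $K\in\cK_3$. The face can be chosen exposed.
\end{Theorem}

Theorem~\ref{th:three} and Example 2 give an exact link between extremal polynomials and extremal forms. For each $m$, a linear map takes the extremal ternary polynomials of degree $2m$ bijectively onto the generators of the extreme rays of one extremal face of some $\cC_{N,3}$. By Terpstra's theorem, three is the least space dimension in which this can happen.

The next theorem concerns the complex problem.

\begin{Theorem}\label{th:complex}
Every closed pointed semialgebraic convex cone $K$ is isomorphic to an exposed face of the cone of positive maps $M_n(\C)\to M_N(\C)$, for some $n$ and $N$. No nonzero completely positive or completely copositive map can be subtracted from an element of this face without destroying positivity. If $K\in\cK_d$, then one can take $n\leq d+18$.
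\end{Theorem}

\begin{Corollary}\label{cor}
Every closed pointed semialgebraic convex cone is isomorphic to an exposed face of the cone of nonnegative quartic forms in some number of variables. Every compact semialgebraic set is homeomorphic to the set of extreme rays of an extremal face of some $\cC_{N,n}$.
\end{Corollary}

One may still hope for a simple test for a single form. Recall that $\exists\R$ is the class of decision problems that reduce in polynomial time to the solvability of a system of real polynomial equations with rational coefficients. It contains NP.

\begin{Theorem}\label{th:ER}
Deciding whether a given quasiconvex quadratic form with rational coefficients is an extremal is $\exists\R$-complete. Here $N$ and $n$ are part of the input, and quasiconvexity is guaranteed.
\end{Theorem}

For a fixed $n\geq4$ our results show that the class of extremal faces lies between $\cK_{\max(3,n-18)}$ and $\cK_n$. We expect the upper bound to be the answer.

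\begin{Conjecture}
For every $n\geq4$, each cone in $\cK_n$ is isomorphic to an extremal face of some $\cC_{N,n}$.
\end{Conjecture}

The values of $N$ in our constructions are large, and we make no claim about a fixed small size. All the forms that we construct have $\det T(y)\equiv0$. For $3\times3$ matrices this condition forces polyconvexity \cite{HH}.

\section{Auxiliary lemmas}

For a set $Z$ of pairs $(x,y)$, let $F(Z)$ be the set of forms in $\cC_{N,n}$ that vanish on $Z$.

\begin{Lemma}\label{lem:zeros}
The set $F(Z)$ is an exposed face. If $f\in F(Z)$ has acoustic tensor $T$, then $T(y)x=0$ for all $(x,y)\in Z$. Regarded as a set of forms independent of $y_{n+1}$, the set $F(Z)$ is also a face of this type in $\cC_{N,n+1}$.
\end{Lemma}
\begin{proof}
Finitely many of the evaluations at points of $Z$ span all the others, and their sum exposes $F(Z)$. The second claim holds because $T(y)\succeq0$. For the third, add to $Z$ all pairs $(x,y)$ with $y=(0,\dots,0,1)$. A form that vanishes there is affine in $y_{n+1}$. If it is nonnegative, it is independent of $y_{n+1}$.
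\end{proof}

Note that a face is extremal exactly when it contains no nonzero square.

\begin{Lemma}\label{lem:semi}
Every closed pointed semialgebraic convex cone $K\subset\R^\nu$ belongs to some $\cK_d$.
\end{Lemma}
\begin{proof}
The dual cone $K^*$ is semialgebraic and has nonempty interior. Like every semialgebraic set, this interior is the projection of a real algebraic set $\{(z,t):h(z,t)=0\}$. The function $\operatorname{dist}(z,K^*)$ vanishes near that algebraic set. Hence $\operatorname{dist}(z,K^*)/h(z,t)^2$, extended by zero, is continuous and semialgebraic. By \cite[Proposition 2.6.2]{BCR} it is bounded above by a polynomial $g(z,t)$.

Choose $e$ such that the closed unit ball around $e$ lies in $K^*$. The polynomial map $p=z+gh^2e$ takes its values in $K^*$, and its image contains the interior of $K^*$. Thus $K=\{c:c\cdot p\geq0\text{ everywhere}\}$. It remains to homogenize the components of $p$ to a common even degree.
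\end{proof}

Given forms $t_1,\dots,t_\nu$ we write $t_c=\sum c_\alpha t_\alpha$. We say that they \emph{represent} $K$ if $K$ is isomorphic to $\{c\in[0,\infty)^\nu:t_c\geq0\}$.

\begin{Lemma}\label{lem:degree}
Every $K\in\cK_d$ is represented by biquadratic forms on $\R^\rho\times\R^d$, for some $\rho$.
\end{Lemma}
\begin{proof}
Let $K$ be as in (\ref{Kn}). Since $K^*$ contains a basis, we may choose coordinates in which $K\subset[0,\infty)^\nu$.

Suppose that the entries of a matrix $P(y)$ have degree $2m\geq4$, and put $j=2m-2$. Then $|y|^{2j-2m}x^TP(y)x$ is a quadratic form in $x\otimes y^{\otimes j}$. For large $\kappa$ it therefore equals $\kappa|x|^2|y|^{2j}-\sum b_i(x,y)^2$, where the $b_i$ are linear in $x$ and of degree $j$ in $y$. For $|y|=1$ we get
$$x^TP(y)x=\min_z\Big(\kappa|x|^2|y|^j+2\sum z_ib_i(x,y)+|z|^2|y|^j\Big),$$
and the form in brackets has degree $2m-2$ in $y$.

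By induction there are biquadratic forms $t_\alpha(x,z^\alpha,y)$ whose minimum over $z^\alpha$ is $x^TP_\alpha(y)x$ for $|y|=1$. (If the degree is zero, multiply by $|y|^2$.) We use separate variables $z^\alpha$ for different $\alpha$. For $c\geq0$ the minimum of $t_c$ over these variables is then $\sum c_\alpha x^TP_\alpha(y)x$.
\end{proof}

The next lemma is used in arbitrary dimension. Let $E=E_1\oplus\dots\oplus E_\nu$ be an orthogonal sum of Euclidean spaces. An operator on $E$, or on its complexification, is \emph{block scalar} if it is a multiple of the identity on each $E_\alpha$. Suppose that the operators $U_a(v)$ on $E$ depend linearly on $v\in\R^d$ and satisfy $U_a(v)^TU_a(v)=|v|^2I$. Put
$$\rho_a(v,v')=U_a(v)^TU_a(v').$$
For orthonormal $v,v'$ this is a complex structure, that is, a skew orthogonal operator. Let $\cH_{ab}$ be the space of complex operators $H$ for which there is a constant $A$ with
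$$|v|^2H=U_a(v)^TAU_b(v)\qquad\text{for all }v.$$
We denote the standard basis of $\R^d$ by $v_1,\dots,v_d$.

\begin{Lemma}\label{lem:six}
Let $d$ be a multiple of $4$. There are spaces $E_\alpha$ of arbitrarily large dimensions, and operators $U_1,\dots,U_6$ as above that preserve each $E_\alpha$, with the following properties.
\begin{itemize}
\item[(i)] The product $\rho_a(v_1,v_2)\rho_a(v_3,v_4)\cdots\rho_a(v_{d-1},v_d)$ equals $I$ for $a\leq3$ and $-I$ for $a\geq4$.
\item[(ii)] If a complex polynomial matrix $P(v)$ annihilates $\ker U_2(v)$ and $\ker U_3(v)$ for all $v\in\C^d$ with $v\cdot v=0$, then it is divisible by $v\cdot v$.
\item[(iii)] $\cH_{ab}=0$ for $a\leq3<b$, and $\cH_{12}\cap\cH_{13}=0$.
\item[(iv)] Every element of $\bigcap_a\cH_{aa}$ is block scalar.
\end{itemize}
\end{Lemma}
\begin{proof}
We first find three complex structures on $\R^{2l}$, $l\geq7$, that commute only with scalars. Take
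$$\begin{bmatrix}0&-O^T\\O&0\end{bmatrix},\qquad O\in\{I,\Sigma,D\},$$
where $\Sigma$ is the cyclic shift on $\R^{\mathbb Z/l}$, and $D$ is diagonal with entries $-1$ in positions $0,1,3$ and $1$ elsewhere. A matrix commuting with all three has the form $\left[\begin{smallmatrix}P&-Q\\Q&P\end{smallmatrix}\right]$, with $PO=OP$ and $QO=O^TQ$. Taking $O=\Sigma$ shows that $P_{ij}$ depends only on $i-j$ and $Q_{ij}$ only on $i+j$. No nontrivial rotation and no reflection of $\mathbb Z/l$ preserves $\{0,1,3\}$. So taking $O=D$ shows that $P$ is scalar and $Q=0$.

Now take real symmetric matrices $\gamma_1,\dots,\gamma_d$ with $\gamma_i\gamma_j+\gamma_j\gamma_i=2\delta_{ij}I$. Their product is a symmetric involution that anticommutes with each $\gamma_i$. So $v\cdot\gamma$ maps its $+1$ eigenspace to its $-1$ eigenspace. Identifying these two spaces isometrically gives an operator $O^+(v)$ for which the product in (i) is $I$. Changing the sign of one coordinate of $v$ gives $O^-(v)$, for which it is $-I$.

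Let the $E_\alpha$ be sums of copies of this space, with distinct dimensions, all at least $14$. Put $U_a=O^+M_a$ for $a\leq3$ and $U_a=O^-M_a$ for $a\geq4$, where the $M_a$ are orthogonal and preserve each $E_\alpha$. Then (i) holds. All complex structures on $E_\alpha$ are orthogonally conjugate. We can therefore arrange that $\rho_3(v_1,v_2)=-\rho_2(v_1,v_2)$, and that on each $E_\alpha$ the operators $\rho_a(v_1,v_2)$, $a=4,5,6$, are the three structures found above.

A nonzero $v$ with $v\cdot v=0$ is a multiple of $v'+iv''$ with $v',v''$ orthonormal. Then $\ker U_a(v)$ is the $i$-eigenspace of $\rho_a(v',v'')$, which has half the dimension of $E$. The kernels of $U_2$ and $U_3$ are complementary at $v_1+iv_2$. Hence they are complementary on a dense subset of the irreducible cone $v\cdot v=0$, which proves (ii).

If $H\in\cH_{ab}$, then $U_a(v)H=AU_b(v)$ and $HU_b(v)^T=U_a(v)^TA$. It follows that $\rho_a(v,v')H=H\rho_b(v,v')$. With (i), this gives the first part of (iii). It also gives (iv), because $\rho_4,\rho_5,\rho_6$ act absolutely irreducibly on the spaces $E_\alpha$, which have distinct dimensions. Finally, if $H\in\cH_{12}\cap\cH_{13}$, then (ii) applies to $U_1(v)H$. This matrix is linear in $v$, so it vanishes.
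\end{proof}

The rest of this section prepares the case $n=3$. We use the following result of Thomsen \cite{Th} and of Kim and Pandharipande \cite{KP}.

\begin{Theorem}[Thomsen, Kim--Pandharipande]\label{th:KP}
Let $X$ be a complex projective variety that is homogeneous under a connected semisimple group. The space of stable maps of genus zero to $X$ in a given homology class is irreducible when it is nonempty. The maps with domain $\mathbb P^1$ are dense in it.
\end{Theorem}

Let $\cG$ be the Grassmannian of $k$-planes in $\C^M$, $M=2k+2r$, that are isotropic for the standard symmetric bilinear form. For $r\geq2$ it is homogeneous under $SO(M,\C)$, and the class of a curve in $\cG$ is determined by its degree. Lines have degree one. A map $\Pi\colon\mathbb P^1\to\cG$ has degree $e$ when the bundle of planes $\Pi(s)$ has degree $-e$.

\begin{Lemma}\label{lem:curves}
Let $r\geq2$, and let $k$ be even and sufficiently large in terms of $r$. For general maps $\Pi,\Pi'\colon\mathbb P^1\to\cG$ of degree $4k$ the following hold.
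\begin{itemize}
\item[(i)] A symmetric bilinear form that vanishes on every $\Pi(s)$ is a multiple of the standard one.
\item[(ii)] A bilinear form $G$ with $G(\Pi(s),\Pi'(s))=0$ for all $s$ is zero.
\end{itemize}
\end{Lemma}
\begin{proof}
Both conditions are Zariski open. They also make sense for stable maps to $\cG$ and to $\cG\times\cG$, and their failure passes to limits of stable maps. By Theorem~\ref{th:KP} it is thus enough to find, for each condition, one tree of rational curves that satisfies it. Its degrees need only be at most $4k$, since we may attach lines.

Put $h=k-2r$, and split $\C^M=H_1\oplus H_2$ orthogonally, with $\dim H_1=2h$ and $\dim H_2=6r$. Write $H_1=\Lambda\oplus\Lambda'$, where $\Lambda$ and $\Lambda'$ are isotropic copies of $\C^h$ with dual bases. Let $H_0$ be the span of their first basis vectors. Choose isotropic $2r$-planes $N_1,N_2,N_3$ that span $H_2$. For instance, divide a hyperbolic basis of $H_2$ into blocks $a^\pm,b^\pm,c^\pm$ of size $r$, and take $a^+b^+$, $b^-c^+$ and $c^-a^-$.

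Consider the points $(\Lambda\cap H_0^\perp)\oplus N$ of $\cG$, where $N$ is an isotropic $(2r+1)$-plane in $H_0\oplus H_2$. They form a rational homogeneous variety that does not depend on $k$. The planes $N$ cover the isotropic cone of $H_0\oplus H_2$. So finitely many of them suffice to force a symmetric form vanishing on them to be a multiple of the standard form on $H_0\oplus H_2$. Join the corresponding points, and the three points $\Lambda\oplus N_i$, by a tree $\Theta_0$ of rational curves. Its degree $\delta$ depends only on $r$.

For an invertible skew $h\times h$ matrix $A$, the graphs of $\tau A$, $\tau\in\mathbb P^1$, form a curve $\Gamma_A$ of isotropic $h$-planes in $H_1$. It has degree $h$ and passes through $\Lambda$ and $\Lambda'$. Put $\varepsilon=\left[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right]$, and let
$$A_1=\operatorname{diag}(\varepsilon,\dots,\varepsilon),\qquad A_2=\operatorname{diag}(\varepsilon,2\varepsilon,\dots,\tfrac h2\varepsilon).$$
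Let $A_3$ be an invertible skew matrix with no zero $2\times2$ block. Attach the three curves $\Gamma_{A_i}\oplus N_i$ to $\Theta_0$. The total degree is $3h+\delta\leq4k$.

Suppose that a symmetric form $G$ vanishes on all planes of this tree. On $H_1$ it is then given by a matrix $X$ pairing $\Lambda$ with $\Lambda'$, and $XA_i=A_iX^T$ for each $i$. So $X$ commutes with $A_2A_1^{-1}$ and is block diagonal. The relation with $A_1$ makes each block scalar, and the relation with $A_3$ makes these scalars equal. Next, $G(H_1,N_i)=0$ for each $i$, so $G(H_1,H_2)=0$. Finally, $G$ is a multiple of the standard form on $H_0\oplus H_2$, and the two multiples agree on $H_0$. This proves (i).

For (ii), let $\Theta=\Theta_0\cup(\Gamma_{A_1}\oplus N_1)$. It contains the planes $\Pi_1=\Lambda'\oplus N_1$, $\Pi_2=\Lambda\oplus N_2$ and $\Pi_3=\Lambda\oplus N_3$, which span $\C^M$. Attach the three trees $\{\Pi_i\}\times\Theta$ to $\Theta\times\{\Pi_1\}$. The degrees are $h+\delta$ and $3(h+\delta)$, both at most $4k$. A form as in (ii) satisfies $G(\Pi_i,\Pi_j)=0$ for all $i,j$, so it vanishes.
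\end{proof}

Put $\omega=y_1^2+y_2^2+y_3^2$, and let $\equiv$ denote congruence modulo $\omega$. The conic $\omega=0$ is parametrized by quadratic forms in $s\in\C^2$. Under this parametrization, complex forms of degree $j$ modulo $\omega$ correspond to binary forms of degree $2j$. The following lemma is the main step towards Theorem~\ref{th:three}.

\begin{Lemma}\label{lem:conic}
Let $P_1,\dots,P_\nu$ be symmetric $r\times r$ matrices of real ternary quartic forms. For some $M$ and $k$ there are matrices $R_\alpha$ of size $M\times k$ and $L_\alpha$ of size $M\times r$, whose entries are real quadratic forms, such that
\begin{equation}\label{gram}
R_\alpha^TR_\alpha\equiv0,\qquad R_\alpha^TL_\alpha\equiv0,\qquad L_\alpha^TL_\alpha\equiv-P_\alpha.
\end{equation}
Moreover, $R=\operatorname{diag}(R_1,\dots,R_\nu)$ has the following properties.
\begin{itemize}
\item[(a)] A vector $\ell$ of linear forms with $R^T\ell\equiv0$ is zero.
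\item[(b)] A symmetric matrix $B$ of quadratic forms with $BR\equiv0$ equals $\omega G$ for a constant matrix $G$.
\item[(c)] A constant symmetric matrix $G$ with $R^TGR\equiv0$ equals $\operatorname{diag}(c_1I_M,\dots,c_\nu I_M)$ for some $c$.
\end{itemize}
\end{Lemma}
\begin{proof}
Bordering the $P_\alpha$ with zeros, we may assume that $r\geq2$ is even.

\textbf{Step 1: A $32\times16$ example.} Let $V_j=\operatorname{Sym}^j\C^2$, with its $SL_2$-invariant bilinear form, which is skew for odd $j$. The quaternionic structure of $\C^2$ extends to an antilinear ring automorphism $\tau$ of $\bigoplus V_j$. On $V_j$ we have $\tau^2=(-1)^j$, and $(f,\tau f)$ is definite. Identify $\R^3$ with the fixed space of $\tau$ in $V_2$, so that the conic consists of the squares $s^2$, $s\in V_1$.

The fixed spaces of $\tau\otimes\tau$ in $V_3\otimes V_3$ and in $V_7\otimes V_3$ are real forms of dimensions $16$ and $32$. On the second one the product bilinear form is definite, and up to sign we use it as the scalar product. Multiplication of the first factor by $y^2$ commutes with $\tau\otimes\tau$ for real $y$. It thus defines a real $32\times16$ matrix $W(y)$ of quadratic forms. At $y=s^2\ne0$ this matrix is injective. Its range $s^4V_3\otimes V_3$ is maximal isotropic, because $s^4V_3$ is isotropic in $V_7$.

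The invariant pairing is a real linear functional on the real form of $V_3\otimes V_3$. Choose the basis so that its first $15$ vectors span the kernel of this functional. We claim that the first $15$ columns of $W$ have property (a). Let $\ell(s)\in V_7\otimes V_3$ be quadratic in $s$ and orthogonal to these columns. Then
$$(\ell(s),s^4g\otimes g')=p(s)\,(g,g')\qquad\text{for all }g,g'\in V_3,$$
where $p$ is a binary sextic.

Consider the equivariant map that sends a $V_7$-valued quadratic $m(s)$ to the $V_3^*$-valued sextic $g\mapsto(m(s),s^4g)$. Contracting $\ell$ with $g'$ shows that its image contains $p\,V_3^*$. The sextics with this property form an $SL_2$-invariant subspace. This subspace is proper, since the map goes from a space of dimension $24$ to one of dimension $28$. By irreducibility, $p=0$. Thus $\ell(s)$ is orthogonal to the maximal isotropic range of $W$, and so $\ell(s)=W(s^2)g(s)$. Here $g$ is regular on $\C^2\setminus\{0\}$ and homogeneous of degree $-2$. Hence $g=0$, which proves the claim.

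\textbf{Step 2: Deformation.} Take the direct sum of $t\geq r$ copies of $W$, and put $M=32t$ and $k=16t-r$. Let $L_0$ consist of the last columns of the first $r$ copies, and let $R_0$ consist of all the other columns. Then $R_0$ has property (a).

We work modulo $\omega$. The matrix $(R_0,L_0)^T$ maps quadratic vectors, a space of dimension $160t$, to quartic vectors, a space of dimension $144t$. As in Step 1, its kernel consists of the constant combinations of the columns of $(R_0,L_0)$, and has dimension $16t$. So this map is onto. It follows that $R\mapsto R^TR$ is a submersion at $R_0$, and that $L\mapsto(R_0^TL,L^TL)$ is a submersion at $L_0$. By the implicit function theorem, for every real $R_\alpha$ near $R_0$ and all small $\epsilon>0$ we can solve
$$R_\alpha^TL\equiv0,\qquad L^TL\equiv-\epsilon P_\alpha.$$
If also $R_\alpha^TR_\alpha\equiv0$, then $L_\alpha=L/\sqrt\epsilon$ satisfies (\ref{gram}). Near $R_0$, property (a) and injectivity at every point of the conic persist.

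\textbf{Step 3: Property (c).} Complex $M\times k$ quadratic matrices modulo $\omega$ that are isotropic and injective on the conic define maps $\mathbb P^1\to\cG$ of degree $4k$. They form a principal $GL_k$-bundle over the open set of those maps whose bundle of planes is $\mathcal O(-4)^k$. By Theorem~\ref{th:KP} they form an irreducible variety. By Step 2, $R_0$ is a smooth real point of it, so the real points near $R_0$ are Zariski dense. For large $t$ we can therefore choose $R_1,\dots,R_\nu$ near $R_0$ so that each satisfies Lemma~\ref{lem:curves}(i) and each pair satisfies Lemma~\ref{lem:curves}(ii). Applying these two statements to the blocks of $G$ gives (c).

\textbf{Step 4: Property (b).} On the conic, the kernel of $R^T$ is a vector bundle $\mathcal N\cong\bigoplus\mathcal O(-d_i)$ over $\mathbb P^1$. Property (a) says that $\mathcal N(2)$ has no nonzero sections, so all $d_i\geq3$. The rows and the columns of $B$ lie in $\mathcal N$. Hence $B$ restricts to a section of $\mathcal N\otimes\mathcal N(4)$. All summands of this bundle have negative degree, so $B\equiv0$.
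\end{proof}

\section{Extremal faces in arbitrary dimension}\label{sec:gen}

In this section we prove Theorems~\ref{th:all}, \ref{th:complex} and \ref{th:ER}. We use one construction twice. The first application makes the common zeros span the matrix space, and the second produces a face.

Let $t_1,\dots,t_\nu$ be biquadratic forms in $(x,v)\in\R^\rho\times\R^d$. For large $\kappa$ and large enough Euclidean spaces $E_\alpha$ we can write
\begin{equation}\label{Lam}
t_\alpha(x,v)=\kappa|x|^2|v|^2-|\Lambda_\alpha(x\otimes v)|^2,
\end{equation}
with linear maps $\Lambda_\alpha$ into $E_\alpha$. Put $E=\bigoplus E_\alpha$ and $\Lambda=(\Lambda_1,\dots,\Lambda_\nu)$. Let $e_1,\dots,e_m$ be anticommuting complex structures on $\R^p$, so that $y,e_1y,\dots,e_my$ are orthogonal and of equal length. For $a=1,\dots,m$ let $U_a(v)\colon E\to W_a$ be linear in $v$, with $U_a(v)^TU_a(v)=|v|^2I$. We assume that $W_a$ is also an orthogonal sum indexed by $\alpha$, and that $U_a$ respects these decompositions.

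The new variables are $\xi=(u,w,x)$ and $\eta=(v,y)$, where $u\in E\otimes\R^p$, $w=(w_a)\in\bigoplus W_a$ and $y\in\R^p$. Define
\begin{align*}
R&=\Lambda(x\otimes v)\otimes y+\sum_aU_a(v)^Tw_a\otimes e_ay,\\
q_\alpha(\xi,\eta)&=|v|^2|u^\alpha|^2-2\,u^\alpha\cdot R^\alpha+|y|^2\big(\kappa|x|^2+|w^\alpha|^2\big),
\end{align*}
where the superscript denotes the $\alpha$-component. Each $q_\alpha$ is biquadratic, and
\begin{equation}\label{square}
|v|^2q_\alpha=\big||v|^2u^\alpha-R^\alpha\big|^2+|y|^2\sum_a\big(|v|^2|w_a^\alpha|^2-|U_a(v)^Tw_a^\alpha|^2\big)+|y|^2t_\alpha(x,v).
\end{equation}
The first two terms are nonnegative, and they vanish for a suitable choice of $(u,w)$. Also $q_c=|v|^2\sum c_\alpha|u^\alpha|^2$ when $w=x=0$. So the $q_\alpha$ are linearly independent, and
\begin{equation}\label{same}
q_c\geq0\quad\Longleftrightarrow\quad c\geq0\ \text{ and }\ t_c\geq0.
\end{equation}

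For $h=(h_a)\in E^m$ put $J_a(y)h_a=h_a\otimes e_ay$, $J(y)h=\sum J_a(y)h_a$ and $U(v)h=(U_a(v)h_a)_a$. All the $q_\alpha$ vanish on the set $Z$ of points of the following three kinds:
\begin{itemize}
\item[(Z1)] $w=0$, $x=0$, $v=0$;
\item[(Z2)] $u=0$, $y=0$;
\item[(Z3)] $v\ne0$, $t_\alpha(x,v)=0$ for all $\alpha$, and for some $h$,
$$w=U(v)h,\qquad u=J(y)h+|v|^{-2}\Lambda(x\otimes v)\otimes y.$$
\end{itemize}

For the \emph{first construction}, let $d$ and all $\dim E_\alpha$ be even, and take $m=2$ and $p=4$. Choose complex structures $I_E$ on $E$, preserving each $E_\alpha$, and $I_d$ on $\R^d$. Let $W_1,W_2$ be the two eigenspaces of the symmetric involution $I_E\otimes I_d$ on $E\otimes\R^d$, with orthogonal projections $\pi_1,\pi_2$. Put $U_a(v)h=\sqrt2\,\pi_a(h\otimes v)$. Then $|U_a(v)h|=|v||h|$, because $h\otimes v$ is orthogonal to $I_Eh\otimes I_dv$.

\begin{Lemma}\label{lem:span}
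Suppose that the vectors $x$ occurring in common zeros $(x,v)$ of the $t_\alpha$ with $v\ne0$ span $\R^\rho$. Then in the first construction no nonzero bilinear form in $(\xi,\eta)$ vanishes on $Z$.
\end{Lemma}
\begin{proof}
By (Z1) and (Z2), such a form is $\varphi(u,v)+\psi_1(w_1,y)+\psi_2(w_2,y)+\psi_0(x,y)$. The points (Z3) with $x=0$ give
$$\varphi(h\otimes e_ay,v)=-\sqrt2\,\psi_a(\pi_a(h\otimes v),y).$$
So for fixed $z\in\R^4$ the functional $h\otimes v\mapsto\varphi(h\otimes z,v)$ vanishes on both $\ker\pi_1$ and $\ker\pi_2$. Hence $\varphi=0$, and then $\psi_1=\psi_2=0$. The remaining points (Z3) give $\psi_0=0$.
\end{proof}

For the \emph{second construction}, let $d$ be a multiple of $4$, take $m=6$ and $p=8$, and let the $U_a$ be given by Lemma~\ref{lem:six}. There are six anticommuting complex structures on $\R^8$, and their $64$ ordered products $e_\sigma$, $\sigma\subset\{1,\dots,6\}$, form a basis of the $8\times8$ matrices \cite[Chapter I]{LM}. The matrix $e_\sigma$ is symmetric if $|\sigma|\in\{0,3,4\}$ and skew otherwise.

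Call $(a,b)$ \emph{admissible} for $\sigma$ if $\sigma\triangle\{a\}\triangle\{b\}$ has $0$, $3$ or $4$ elements. For fixed $a,b$, the quadratic form $e_ay\cdot e_\sigma e_by$ is nonzero exactly in the admissible case, and these nonzero forms are linearly independent. Every nonempty $\sigma$ has an admissible pair with $a\leq3<b$. Indeed, take both indices outside $\sigma$ if $|\sigma|\leq2$, exactly one in $\sigma$ if $|\sigma|\in\{3,4\}$, and both in $\sigma$ if $|\sigma|\geq5$.

We treat the real and the complex cones together. A linear map $\Phi$ that preserves Hermitian matrices is positive when $f(\xi,\eta)=\xi^*\Phi(\eta\eta^*)\xi$ is nonnegative. For real $\eta,\eta'$ we can write
\begin{equation}\label{herm}
f(\xi,\eta+i\eta')=\xi^*\big(S(\eta)+S(\eta')+\Omega(\eta,\eta')\big)\xi,
\end{equation}
where $S$ is quadratic, $\Omega$ is alternating bilinear, and both have Hermitian values. We identify a real biquadratic form with the $f$ for which $S$ is its acoustic tensor and $\Omega=0$. The two notions of nonnegativity then agree.

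\begin{Lemma}\label{lem:rigid}
Suppose that the tensors $x\otimes v$ given by the common zeros of the $t_\alpha$ span $\R^\rho\otimes\R^d$. Suppose also that for some $v_*\ne0$ all the forms $t_\alpha(\cdot,v_*)$ vanish. Then in the second construction every nonnegative form (\ref{herm}) that vanishes on $Z$ equals $q_c$ for some $c\in\R^\nu$.
\end{Lemma}
\begin{proof}
Put $\zeta=(w,x)$. We use subscripts for the blocks of $S$ and $\Omega$.

\textbf{Step 1: The terms of $f$.} The restriction of $f$ to $\zeta=0$, $v=0$ is nonnegative and vanishes at all real points. So its $S$-part is zero. Its $\Omega$-part is then nonnegative and odd in $\eta'$, so it is zero too. The same holds for the restriction to $u=0$, $y=0$. The substitution $(u,v)\mapsto(su,v/s)$ therefore turns $f$ into $sf_1+f_0+s^{-1}f_{-1}$. This is nonnegative for all real $s\ne0$, so $f=f_0$. Thus the $uu$ blocks of $S$ and $\Omega$ involve only the $v$ variables, the $\zeta\zeta$ blocks involve only the $y$ variables, and the $u\zeta$ blocks are linear in each group.

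\textbf{Step 2: The matrix $S$.} We have $S(\eta)\xi=0$ on $Z$. The points (Z3) with $x=0$ give the polynomial identities
\begin{equation}\label{rows}
S_{uu}(v)J(y)+S_{uw}(v,y)U(v)=0,\qquad S_{wu}(v,y)J(y)+S_{ww}(y)U(v)=0.
\end{equation}
The vector $e_ay$ is arbitrary. So for complex $v$ the first identity shows that $S_{uu}(v)$ annihilates $\ker U_a(v)\otimes\C^8$. By Lemma~\ref{lem:six}(ii), $S_{uu}=|v|^2G$ for a constant Hermitian $G$. Write $G=\sum G_\sigma\otimes e_\sigma$. From (\ref{rows}) we get $|v|^2J^TGJ=U^TS_{ww}U$, so that
$$J_a(y)^TGJ_b(y)=\sum_\sigma(e_ay\cdot e_\sigma e_by)\,G_\sigma\in\cH_{ab}\qquad\text{for all }y.$$
Hence $G_\sigma\in\cH_{ab}$ whenever $(a,b)$ is admissible for $\sigma$. By Lemma~\ref{lem:six}(iii) and (iv), $G_\sigma=0$ for nonempty $\sigma$, and $G_\emptyset$ is block scalar. Let $c_\alpha\in\R$ be its value on $E_\alpha$.

Subtract the acoustic tensor of $q_c$ from $S$, and call the difference $S'$. By (\ref{square}), at a point (Z3) the pair $(u,w)$ minimizes each $q_\alpha$ for the given $x$ and $\eta$. So the $u$ and $w$ components of $S'(\eta)\xi$ vanish there. Since $S'_{uu}=0$ and $U(v)$ is invertible, (\ref{rows}) for $S'$ gives $S'_{uw}=S'_{ww}=0$. It follows that $S'_{ux}(v,y)x=0$ and $S'_{wx}(y)x=0$ at every common zero $(x,v)$ with $v\neq0$. By the spanning hypothesis, both blocks vanish. At $v=v_*$ each $q_\alpha$ is nonnegative in $\xi$, so the $x$ component of $S'(\eta)\xi$ vanishes as well, and $x$ is arbitrary. Thus $S'_{xx}=0$, and $S'=0$. For real forms this completes the proof.

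\textbf{Step 3: The $u$ and $w$ blocks of $\Omega$.} If $S(\eta)\xi=0$, then $f(\xi,\eta+is\eta')=s\,\xi^*\Omega(\eta,\eta')\xi+O(s^2)$, so the first term vanishes. By polarization,
\begin{equation}\label{om}
\xi^T\Omega(\eta,\eta')\tilde\xi=0\qquad\text{for all }\eta'\text{ and all }(\xi,\eta),(\tilde\xi,\eta)\in Z.
\end{equation}
Let $\eta'=(v',y')$. By Step 1 we can write
$$\Omega_{uu}=B(v,v'),\qquad \Omega_{w_aw_b}=A_{ab}(y,y'),\qquad\Omega_{uw_b}=\Gamma_b(v,y')-\Gamma_b(v',y).$$
Abbreviate $J_a=J_a(y)$ and $U_a=U_a(v)$. The points (Z3) with $x=0$ give
\begin{align}
J_a^T\Gamma_b(v,y')U_b+U_a^T\Gamma_a(v,y')^*J_b&=-U_a^TA_{ab}(y,y')U_b,\label{om1}\\
J_a^T\Gamma_b(v',y)U_b+U_a^T\Gamma_a(v',y)^*J_b&=J_a^TB(v,v')J_b.\label{om2}
\end{align}
By (\ref{om1}), the transpose of $\Gamma_b(v,y')U_b(v)$ annihilates $\ker U_a(v)\otimes\C^8$ for all $a$. So it is divisible by $|v|^2$, and $\Gamma_b(v,y')=N_b(y')U_b(v)^T$ with $N_b$ linear in $y'$.

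Define bilinear maps $m_b$, with values in the complex operators on $E$, by $(I\otimes z^T)N_b(y')=m_b(e_bz,y')$. Then (\ref{om1}) says that
$$m_b(e_be_ay,y')+m_a(e_ae_by,y')^*$$
belongs to $\cH_{ab}$ and is alternating in $(y,y')$. For $a\ne b$ it follows that the values of $m_b-m_a^*$ lie in $\cH_{ab}$. By Lemma~\ref{lem:six}(iii) there is a single $m$ with $m_a=m$ for $a\leq3$ and $m_b=m^*$ for $b\geq4$. The values of $m-m^*$ lie in $\cH_{12}\cap\cH_{13}$, so $m=m^*$. Taking $a=b$ now shows that $m$ is alternating and has block scalar values. Hence
$$m(z,y)=\sum_\sigma(y\cdot e_\sigma z)\,\mu_\sigma,$$
where $|\sigma|\in\{1,2,5,6\}$ and the $\mu_\sigma$ are block scalar.

For $v\perp v'$ and $a\ne b$, equation (\ref{om2}) becomes
$$J_a^TB(v,v')J_b=m(e_ae_by,y)\big(\rho_a(v,v')+\rho_b(v,v')\big).$$
Write $B=\sum B_\sigma\otimes e_\sigma$, and fix $\sigma$ with $|\sigma|\in\{1,2,5,6\}$. Choose three indices, all outside $\sigma$ if $|\sigma|\leq2$ and all in $\sigma$ if $|\sigma|\geq5$. We can include among them one index at most $3$ and one at least $4$. Any two of the three form an admissible pair. Comparing the coefficients of $y\cdot e_\sigma e_ae_by$ gives $\pm B_\sigma=\mu_\sigma(\rho_a+\rho_b)$. The sign depends only on whether $e_a$ commutes with $e_\sigma$, so it is the same for the three pairs.

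Hence $\mu_\sigma\rho_a(v,v')=\mu_\sigma\rho_b(v,v')$ for some $a\leq3<b$ and all $v\perp v'$. By Lemma~\ref{lem:six}(i), $\mu_\sigma=0$. Thus all $\Gamma_b$ vanish. Then (\ref{om1}) gives $A_{ab}=0$, and (\ref{om2}) gives $B=0$, since every $\sigma$ has an admissible pair.

\textbf{Step 4: The remaining blocks of $\Omega$.} Write $\Omega_{ux}=\Gamma_0(v,y')-\Gamma_0(v',y)$. Apply (\ref{om}) to two points (Z3), the first of them with $x=0$. For each common zero $(x,v)$ we get
$$J_a(y)^T\Gamma_0(v,y')x+U_a(v)^T\Omega_{w_ax}(y,y')x=0.$$
This is bilinear in $(x,v)$, so it holds for all $x$ and $v$. As before, $\Gamma_0(v,y')$ is divisible by $|v|^2$. It is linear in $v$, so it is zero, and then $\Omega_{wx}=0$. Finally, (\ref{om}) at $v=v_*$ gives $\Omega_{xx}=0$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:all} and \ref{th:complex}]
The necessity in Theorem~\ref{th:all} is Example 3. Conversely, by Lemma~\ref{lem:semi} we may assume that $K\in\cK_d$. By Lemma~\ref{lem:degree}, $K$ is represented by biquadratic forms on $\R^\rho\times\R^d$.

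Add one or two unused $v$ variables so that their number $d_1$ is even. The hypothesis of Lemma~\ref{lem:span} then holds. By that lemma and (\ref{same}), the first construction gives forms that represent $K$ and whose common zeros span the matrix space. Their second group has $d_1+4$ variables. Add two or four unused variables to this group to reach a multiple of $4$. Both hypotheses of Lemma~\ref{lem:rigid} now hold, and we apply the second construction. It has $n\leq d+2+4+4+8=d+18$.

By Lemma~\ref{lem:rigid} and (\ref{same}), the nonnegative forms that vanish on $Z$ are exactly the $q_c$ with $c\in K$, in the real cone and in the complex cone alike. They form an exposed face isomorphic to $K$. For $c\ne0$ and $v\neq0$, the $uu$ block of the acoustic tensor of $q_c$ has rank at least $8$. So the face contains no nonzero square. For the same reason it contains no nonzero map $X\mapsto VXV^*$ or $X\mapsto VX^TV^*$, and the completely positive and completely copositive maps are sums of these. Any positive map that can be subtracted from an element of a face belongs to that face. This proves the extremality claims. Larger values of $n$ are covered by Lemma~\ref{lem:zeros}.
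\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
A quartic form in $(x,y)$ that vanishes on $x=0$ and on $y=0$ has only terms of bidegrees $(3,1)$, $(2,2)$ and $(1,3)$. If it is nonnegative, then replacing $x$ by $sx$, $s\in\R$, shows that it is biquadratic. So $F(Z)$ is also the set of all nonnegative quartic forms that vanish on $Z$ and on these two subspaces. This proves the first claim.

For the second, embed the set in a sphere by inverse stereographic projection. It is then the set of extreme points of its convex hull. Apply Theorem~\ref{th:all} to the cone over that hull.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ER}]
\textbf{Hardness.} It is $\exists\R$-complete to decide whether polynomials of degree at most two have a common zero in the unit ball \cite{Sch}. Add a slack variable and homogenize with a variable $x_0$. We get quadratic forms $g_l$, one of which is $x_0^2-\sum_{i\geq1}x_i^2$. The question is whether they have a nontrivial common zero, and any such zero has $x_0\ne0$.

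Let $g_l(\cdot,\cdot)$ be the associated symmetric bilinear forms, and put
$$t(x,v)=\sum_{i<j}(x_iv'_j-x_jv'_i)^2+\sum_lg_l(x,v')^2+x_0^2|v''|^2.$$
Here $v=(v',v'')$, and $v''$ has one or two components, so that $d$ is even. Apply the first construction with $\nu=1$. By (\ref{same}) the resulting form $q$ is quasiconvex.

The form $q$ has rational coefficients and can be computed in polynomial time. Indeed, Lagrange's identity applied to each square in $t$ gives (\ref{Lam}) with rational $\kappa$ and $\Lambda$. If $I_E$ and $I_d$ are signed permutation matrices, then $W_1$ and $W_2$ have orthonormal bases of vectors $(b\pm(I_E\otimes I_d)b)/\sqrt2$, with $b$ in the standard basis. In these bases the $U_a$ have integer coefficients.

The form $t$ vanishes when $x_0=0$ and $v'=0$. If the system has a nontrivial zero $x$, then $t$ also vanishes at $(x,(x,0))$, where $x_0\neq0$. So Lemma~\ref{lem:span} applies, and $q$ is an extremal. If the system has no such zero, then by compactness $t\geq\epsilon x_0^2|v|^2$ for some $\epsilon>0$. By (\ref{square}) we get $q\geq\epsilon x_0^2|y|^2$, so $q$ is not an extremal.

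\textbf{Membership.} Regard $N\times n$ matrices as vectors. We claim that a nonzero $f\in\cC_{N,n}$ is an extremal if and only if for every $\epsilon>0$ there are matrices $z_1,\dots,z_{(Nn)^2}$ of rank at most one with
$$\sum z_jz_j^T\succeq I,\qquad\sum f(z_j)<\epsilon.$$
If these exist and $f\geq\ell^2$, then $|\ell|^2\leq\sum\ell(z_j)^2<\epsilon$, so $\ell=0$.

Conversely, let $\mathcal S$ be the convex cone generated by the $zz^T$ with $z$ of rank one, and regard $f$ as a linear functional on it. Suppose that the condition fails for some $\epsilon$. By Carath\'eodory's theorem, $f(X)\geq\epsilon$ for all $X\in\mathcal S$ with $X\succeq I$. The point $2I\in\mathcal S$ is strictly feasible. So Lagrange duality gives $P\succeq0$ with
$$f(X)-\operatorname{tr}(PX)+\operatorname{tr}P\geq\epsilon\qquad\text{for all }X\in\mathcal S.$$
Taking $X=0$ gives $P\ne0$. Scaling $X$ gives $f(z)\geq z^TPz$ on rank-one matrices. Thus $f$ is not an extremal, and the claim follows.

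The claim expresses extremality by an existential sentence of polynomial size, preceded by ``for all sufficiently small $\epsilon>0$''. B\"urgisser and Cucker \cite{BC} showed that, for inputs with rational coefficients, this quantifier does not enlarge the class $\exists\R$.
\end{proof}

\section{Extremal faces in dimension $n=3$}

The constructions of Section~\ref{sec:gen} enlarge the space dimension. For $n=3$ we use Lemma~\ref{lem:conic} instead.

\begin{proof}[Proof of Theorem~\ref{th:three}]
Necessity is again Example 3. Let $K\in\cK_3$.

\textbf{Step 1: A representation with many common null vectors.} By Lemma~\ref{lem:degree}, $K$ is represented by biquadratic forms $t^0_\alpha(b,y)$ with $y\in\R^3$. For large $\kappa$ we can write
$$t^0_\alpha(b,y)+\kappa|b|^2|y|^2=\sum_i(y\cdot\Lambda_{\alpha i}b)^2,$$
with linear maps $\Lambda_{\alpha i}$ into $\R^3$. Introduce a matrix variable $Y$ with three columns and vector variables $z_{\alpha i}\in\R^3$, and collect them in one variable $a\in\R^\rho$. Define the biquadratic forms
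$$t_\alpha(a,y)=\sum_i|\Lambda_{\alpha i}Yy-z_{\alpha i}\times y|^2-\kappa|Yy|^2.$$
For $|y|=1$ the minimum of $t_\alpha$ over the $z_{\alpha i}$ is $t^0_\alpha(Yy,y)$. So the $t_\alpha$ also represent $K$.

Let $T_\alpha$ be their acoustic tensors. If $Yy=0$ and all $z_{\alpha i}$ are parallel to $y$, then $T_\alpha(y)a=0$ for every $\alpha$. Hence
\begin{equation}\label{kerspan}
\text{the spaces }\ \bigcap_\alpha\ker T_\alpha(y),\quad y\in\R^3\setminus\{0\},\quad\text{span }\R^\rho.
\end{equation}

\textbf{Step 2: The forms.} Let $X$ be a $\rho\times3$ matrix variable, and let $x\in\R^{3\rho}$ be the vector of its entries. Define symmetric matrices $P_\alpha(y)$ of quartic forms by $x^TP_\alpha(y)x=t_\alpha(Xy,y)$. Take $R_\alpha$ and $L_\alpha$ from Lemma~\ref{lem:conic}. With new variables $u^\alpha\in\R^M$ and $w^\alpha\in\R^k$, put
\begin{equation}\label{q3}
q_\alpha=\frac{|\omega u^\alpha-R_\alpha w^\alpha-L_\alpha x|^2+t_\alpha(Xy,y)}{\omega}.
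\end{equation}
By (\ref{gram}) the numerator is divisible by $\omega$. So $q_\alpha$ is a biquadratic form in $\xi=(u,w,x)$ and $y\in\R^3$.

When $w=x=0$ we have $q_c=\omega\sum c_\alpha|u^\alpha|^2$. Thus the $q_\alpha$ are linearly independent, and no nonzero $q_c$ is a square. It also follows from (\ref{q3}) that $q_c\geq0$ if and only if $c\geq0$ and $t_c\geq0$. So the nonnegative $q_c$ form a cone isomorphic to $K$.

Let $Z$ be the set of pairs $(\xi,y)$ with $y\ne0$ and
$$\omega u^\alpha=R_\alpha w^\alpha+L_\alpha x,\qquad T_\alpha(y)Xy=0\qquad\text{for all }\alpha.$$
By (\ref{q3}), the acoustic tensor of every $q_\alpha$ annihilates $\xi$ at these points. It remains to show that every $f\in F(Z)$ is one of the $q_c$. Then $F(Z)$ is an exposed face isomorphic to $K$ that contains no nonzero square.

\textbf{Step 3: The $u$ and $w$ blocks.} Let $S$ be the acoustic tensor of $f\in F(Z)$, so that $S(y)\xi=0$ on $Z$. The points with $x=0$ give
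\begin{equation}\label{rows3}
S_{uu}R+\omega S_{uw}=0,\qquad S_{wu}R+\omega S_{ww}=0,\qquad S_{xu}R+\omega S_{xw}=0.
\end{equation}
By the first identity and Lemma~\ref{lem:conic}(b), $S_{uu}=\omega G$ and $S_{uw}=-GR$. The second identity then gives $R^TGR\equiv0$. By Lemma~\ref{lem:conic}(c), $G=\operatorname{diag}(c_1I_M,\dots,c_\nu I_M)$ for some $c$.

Replace $S$ by the acoustic tensor of $f-q_c$. It still satisfies $S(y)\xi=0$ on $Z$, and hence (\ref{rows3}). Now $S_{uu}$, $S_{uw}$ and $S_{ww}$ all vanish, and we must show that $S=0$.

\textbf{Step 4: The remaining blocks.} We use the following fact. A vector of three quadratic forms that is parallel to $y$ for every $y$ equals a linear form times $y$.

The points of $Z$ with $Xy=0$ show that $S_{ux}(y)x=0$ whenever $Xy=0$. Apply the fact to the coefficients of each row of $X$. We get $S_{ux}(y)x=\beta(y)Xy$ for a matrix $\beta$ of linear forms. The last identity in (\ref{rows3}) gives $R^T\beta(y)Xy\equiv0$ for all $X$. Since $\omega$ is irreducible, $R^T\beta\equiv0$. By Lemma~\ref{lem:conic}(a), $\beta=0$. Thus $S_{ux}=0$, and (\ref{rows3}) gives $S_{wx}=0$.

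It follows that $S_{xx}(y)x=0$ on $Z$, in particular whenever $Xy=0$. So in the $3\times3$ block of $S_{xx}$ that corresponds to rows $i$ and $j$ of $X$, all rows and columns are parallel to $y$. This block therefore equals $H_{ij}\,yy^T$ for a constant $H_{ij}$. In other words,
$$x^TS_{xx}(y)x=(Xy)^TH(Xy)$$
for a constant symmetric matrix $H$. On $Z$ the vector $Xy$ ranges over the whole common kernel of the $T_\alpha(y)$, and $HXy=0$ there. By (\ref{kerspan}), $H=0$. Thus $f=q_c$, and the theorem is proved.
\end{proof}

\end{document}
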